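\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs of the Kronecker constructions of \\ optimal arrangements of $2d$ lines in $\mathbb{C}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give short proofs of Glazyrin's two general constructions of equiangular tight frames. The multiplication construction reduces to a one-line identity. The main simplification concerns the power construction, which turns a frame of $m+1$ vectors in dimension $(m+1)/2$ into a frame of $m^r+1$ vectors in dimension $(m^r+1)/2$. We show that one trace of a product of $2\times 2$ matrices gives both the entries and the eigenvalues of the required matrix. This replaces the combinatorics of cyclic strings and treats even and odd $r$ together. Turyn's theorem on real conference matrices follows as a special case.
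\end{abstract}

\maketitle

\section{Introduction}

How far apart can $N$ lines through the origin of $\mathbb{C}^d$ be placed? Welch \cite{W74} showed that for $N>d$, unit vectors $x_1,\ldots,x_N$ spanning these lines always satisfy
\[
\max_{i\neq j}|\langle x_i,x_j\rangle|\geq\alpha=\sqrt{\frac{N-d}{d(N-1)}}.
\]
When equality holds, the vectors form a $d\times N$ \textit{equiangular tight frame} (ETF). Their Gram matrix is then $I+\alpha S$, and $S$ is called the \textit{signature matrix} of the frame. The following criterion of Holmes and Paulsen is the only fact about frames that we use.

\begin{prop}\cite{HP04}\label{prop:signature}
Let $S$ be a Hermitian matrix of order $N\geq 2$ whose entries are zero on the diagonal and unimodular elsewhere. Then $S$ is the signature matrix of an ETF if and only if
\[
S^2=cS+(N-1)I
\]
for a real number $c$. The dimension $d$ of the frame is determined by $c=(N-2d)\sqrt{\frac{N-1}{d(N-d)}}$.
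\end{prop}

As in \cite{G26}, such an $S$ is called a \textit{$(c,N)$-matrix}. In particular, $d\times 2d$ ETFs correspond to $(0,2d)$-matrices.

Fallon and Iverson \cite{FI25} conjectured that a $d\times 2d$ ETF exists for every $d$ and found a doubling construction for these frames; further evidence appears in \cite{IJM24}. Glazyrin \cite{G26} recently obtained two general constructions. The first one \cite[Theorem 1]{G26} extends doubling to a multiplication of signature matrices. The second one \cite[Theorem 5]{G26} extends to ETFs the power construction of Turyn \cite{T71}.

In this paper we prove both theorems in full generality. The method is to replace Kronecker factors by numbers: by their entries to check unimodularity, and by their eigenvalues to check the quadratic equation. For multiplication, the original proof is already a short calculation, and we only condense it. For powers, the method gives a different argument. The proof in \cite{G26} treats squares separately and, for odd exponents, sums over a family of cyclic strings. It matches binary sequences with strings, deduces that distinct strings give matrices with zero product, and then cancels the remaining terms of the square in pairs. All of these steps are replaced here by Lemma \ref{lem:trace}, an observation about $2\times2$ matrices.

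Section \ref{sect:hadamard} recalls the definitions and the earlier real constructions. The multiplication theorem is proved in Section \ref{sect:kronecker} and the power theorem in Section \ref{sect:power}. In Section \ref{sect:discuss} we compare our matrices with those of Turyn.

\section{Hadamard matrices, conference matrices, and cores}\label{sect:hadamard}

We write $\one$ for the all-ones column vector and $J$ for the all-ones square matrix. A \textit{complex Hadamard matrix} of order $N$ is a matrix $X$ with unimodular entries and $XX^*=NI$. A \textit{conference matrix} of order $N$ is a matrix $C$ with zeros on the diagonal, $\pm1$ elsewhere, and $CC^{\mathrm T}=(N-1)I$. If $C$ is symmetric, it is a $(0,N)$-matrix, and if $C$ is skew-symmetric, then $iC$ is a $(0,N)$-matrix.

Both constructions have real predecessors. Williamson \cite{W44} and Wallis \cite{W71} multiplied skew Hadamard matrices by amicable pairs of Hadamard matrices; see \cite[Theorem 3]{DKKOS26} and \cite[Lemma 2.1]{V26} for recent accounts. The passage from a conference matrix of order $m+1$ to one of order $m^r+1$ is due to Belevitch \cite{B68} for $r=2$, to Goldberg \cite{G66} for $r=3$, to Wallis \cite{W72} for $r=5,7$, and to Turyn \cite{T71} in general.

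These power constructions use a normal form. After conjugation by a diagonal unitary matrix, any $(0,m+1)$-matrix becomes
\begin{equation}\label{eq:border}
\begin{pmatrix}0&\one^{\mathrm T}\\ \one&W\end{pmatrix}.
\end{equation}
We call $W$ a \textit{core of order $m$} if (\ref{eq:border}) is a $(0,m+1)$-matrix. Thus a $\frac{m+1}{2}\times(m+1)$ ETF exists exactly when a core of order $m$ does. We need the usual description of cores (compare \cite[Proposition 2]{G26}) in terms of eigenvalues.

\begin{prop}\label{prop:core}
Let $W$ be a Hermitian matrix of order $m$ whose entries are zero on the diagonal and unimodular elsewhere. Then $W$ is a core if and only if $W\one=0$ and every eigenvalue of $W$ on $\one^\perp$ is $\pm\sqrt m$.
\end{prop}

\begin{proof}
The square of (\ref{eq:border}) is $mI$ if and only if $W\one=0$ and $W^2+J=mI$. When $W\one=0$, the matrix $W^2+J$ acts as $m$ on $\one$ and as $W^2$ on $\one^\perp$.
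\end{proof}

\section{Kronecker multiplication}\label{sect:kronecker}

Let $X$ be a Hermitian complex Hadamard matrix of order $N$ and let $Y$ be a $(c,N)$-matrix. Following \cite{G26}, the pair $(X,Y)$ is \textit{ETF-amicable} with real constant $k$ if
\begin{equation}\label{eq:amic}
XY+YX-cX=-kNI.
\end{equation}

\begin{theorem}\cite[Theorem 1]{G26}\label{thm:mult}
If $(X,Y)$ is such a pair and $S$ is a $(k,M)$-matrix, then $B=S\otimes X+I_M\otimes Y$ is a $(c,MN)$-matrix.
\end{theorem}

\begin{proof}
The Hermitian matrix $B$ has diagonal blocks $Y$, and its other blocks are unimodular multiples of $X$, so its entries are as required. Diagonalizing $S$ turns $B$ into a direct sum of blocks $sX+Y$, where $s^2-ks=M-1$. Since $X^2=NI$ and $Y^2-cY=(N-1)I$, condition (\ref{eq:amic}) gives
\[
(sX+Y)^2-c(sX+Y)=(Ns^2-kNs+N-1)I=(MN-1)I.\qedhere
\]
\end{proof}

The applications in \cite[Theorems 2--4]{G26} come from substituting particular pairs $(X,Y)$ into this theorem, and we do not repeat them.

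\section{Kronecker powers}\label{sect:power}

We index the rows and columns of $2\times 2$ matrices by $0$ and $1$, and put
\[
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A(0)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
A(z)=\begin{pmatrix}z&0\\1&0\end{pmatrix}\quad\text{for }|z|=1.
\]
For complex numbers $z_1,\ldots,z_r$, each of them zero or unimodular, define
\[
f(z_1,\ldots,z_r)=\tr\bigl(D\,A(z_1)\cdots A(z_r)\bigr).
\]

\begin{lem}\label{lem:trace}
We have $f(0,\ldots,0)=0$, and all other values of $f$ are unimodular.
\end{lem}

\begin{proof}
The value of $f$ is the difference of the two diagonal entries of $P=A(z_1)\cdots A(z_r)$. If all $z_j$ are zero, then $P$ is $I$ or $A(0)$, and these entries are equal.

Each row of $A(z)$ has exactly one nonzero entry, which is unimodular. This property is preserved by products, so $P$ has it too. If some $z_j$ is nonzero, then $P$ is singular, so its two nonzero entries lie in the same column. Exactly one of them is therefore on the diagonal.
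\end{proof}

\begin{theorem}\cite[Theorem 5]{G26}\label{thm:power}
For every $r\geq2$, the existence of a $\frac{m+1}{2}\times(m+1)$ ETF implies the existence of a $\frac{m^r+1}{2}\times(m^r+1)$ ETF.
\end{theorem}

\begin{proof}
Let $W$ be a core of order $m$. Define four Hermitian matrices of order $m$ by
\[
\begin{pmatrix}T_{00}&T_{01}\\T_{10}&T_{11}\end{pmatrix}=\begin{pmatrix}W&I\\J&0\end{pmatrix},
\]
and consider the Hermitian matrix
\begin{equation}\label{eq:power}
W_r=\sum_{i_1,\ldots,i_r\in\{0,1\}}(-1)^{i_1}\,T_{i_1i_2}\otimes T_{i_2i_3}\otimes\cdots\otimes T_{i_ri_1}
\end{equation}
of order $m^r$. We show that $W_r$ is a core. Note that if the $j$th factor in (\ref{eq:power}) is replaced, for every $j$, by the corresponding entry of a $2\times2$ matrix $A_j$, then the sum becomes $\tr(DA_1\cdots A_r)$. We use this twice.

\textit{Entries.} Let $x,y\in\{1,\ldots,m\}^r$. The $(x_j,y_j)$ entries of $W,I,J,0$ form the matrix
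\[
\begin{pmatrix}W_{x_jy_j}&\delta_{x_jy_j}\\1&0\end{pmatrix}=A(W_{x_jy_j}).
\]
Entries multiply under Kronecker products, so
\begin{equation}\label{eq:entries}
(W_r)_{xy}=f(W_{x_1y_1},\ldots,W_{x_ry_r}).
\end{equation}
By Lemma \ref{lem:trace}, this is zero for $x=y$ and unimodular for $x\neq y$.

\textit{Eigenvalues.} By Proposition \ref{prop:core}, $\mathbb{C}^m$ has an orthogonal basis of vectors $v$ with $Wv=\varepsilon\sqrt m\,v$, where $\varepsilon=0$ for $v=\one$ and $\varepsilon=\pm1$ for the others. The eigenvalues of $W,I,J,0$ on such a vector form the matrix
\[
\begin{pmatrix}0&1\\m&0\end{pmatrix}\quad\text{if }\varepsilon=0,\qquad\qquad
\begin{pmatrix}\varepsilon\sqrt m&1\\0&0\end{pmatrix}\quad\text{if }\varepsilon=\pm1.
\]
In both cases this matrix is $\sqrt m\,EA(\varepsilon)^{\mathrm T}E^{-1}$, where $E=\operatorname{diag}(1,\sqrt m)$ commutes with $D$. Hence a product $v_1\otimes\cdots\otimes v_r$ of basis vectors is an eigenvector of $W_r$ with eigenvalue
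\begin{equation}\label{eq:eigen}
m^{r/2}\tr\bigl(D\,A(\varepsilon_1)^{\mathrm T}\cdots A(\varepsilon_r)^{\mathrm T}\bigr)=m^{r/2}f(\varepsilon_r,\ldots,\varepsilon_1).
\end{equation}
By Lemma \ref{lem:trace}, this real number is zero for $\one\otimes\cdots\otimes\one$ and is $\pm m^{r/2}$ for all other products. The products form an orthogonal basis, so $W_r$ is a core by Proposition \ref{prop:core}.
\end{proof}

\section{Discussion}\label{sect:discuss}

The first two instances of (\ref{eq:power}) are
\begin{align*}
W_2&=W\otimes W+I\otimes J-J\otimes I,\\
W_3&=W\otimes W\otimes W+W\otimes I\otimes J+I\otimes J\otimes W-J\otimes W\otimes I,
\end{align*}
and $W_2$ is the matrix of Belevitch. In general, the nonzero terms of (\ref{eq:power}) are Turyn's cyclic strings, made of single letters $W$ and adjacent pairs $I,J$. A term has a minus sign when one of its pairs wraps around the end. This sign makes $f(0,\ldots,0)$ vanish for even $r$. For odd $r$ it can be dropped, because $\tr A(0)^r=0$, and the same proof with $D=I$ then applies to exactly the matrix used in \cite{G26}.

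The Kronecker terms are thus due to Turyn. Writing a sum over cyclic strings as a trace is the standard transfer-matrix method \cite[Section 4.7]{S12}, and expressions such as (\ref{eq:power}) are known in physics as matrix product operators \cite{PMCV10}. Our contribution is the observation that one function gives both the entries (\ref{eq:entries}) and the eigenvalues (\ref{eq:eigen}), together with the sign that covers all $r$ at once. We are not aware of an earlier proof of this kind, although our comparison with Turyn's argument relies on its presentation in \cite{G26}.

The real theorem is included. If $W$ is real, then so is $W_r$. A skew-symmetric conference matrix of order $m+1$ gives a purely imaginary core $W$. The number of factors $W$ in each nonzero term of (\ref{eq:power}) has the parity of $r$, so $W_r$ is then real for even $r$ and purely imaginary for odd $r$. In the first case, bordering $W_r$ as in (\ref{eq:border}) gives a symmetric conference matrix of order $m^r+1$. In the second case, bordering $-iW_r$ by a row of $1$'s and a column of $-1$'s, with zero in the corner, gives a skew-symmetric one.

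Finally, the proof handles each Kronecker factor separately. It therefore remains valid when $r$ different cores of order $m$ are used in the $r$ positions.

\begin{thebibliography}{99}

\bibitem{B68} V. Belevitch, Conference networks and Hadamard matrices, \textit{Ann. Soc. Sci. Bruxelles} 82 (1968), 13--32.

\bibitem{DKKOS26} D. \v{Z}. Djokovi\'c, I. S. Kotsireas, K. Kumar, P. \'O Cath\'ain, and J. Seberry, Skew and symmetric Hadamard matrices, arXiv:2612.12658, 2026.

\bibitem{FI25} K. Fallon and J. W. Iverson, On the optimal arrangement of $2d$ lines in $\mathbb{C}^d$, \textit{Inf. Inference} 14 (2025).

\bibitem{G26} A. Glazyrin, New constructions of optimal arrangements of $2d$ lines in $\mathbb{C}^d$, arXiv:2608.16116, 2026.

\bibitem{G66} K. Goldberg, Hadamard matrices of order cube plus one, \textit{Proc. Amer. Math. Soc.} 17 (1966), 744--746.

\bibitem{HP04} R. B. Holmes and V. I. Paulsen, Optimal frames for erasures, \textit{Linear Algebra Appl.} 377 (2004), 31--51.

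\bibitem{IJM24} J. W. Iverson, J. Jasper, and D. G. Mixon, More on the optimal arrangement of $2d$ lines in $\mathbb{C}^d$, preprint, 2024.

\bibitem{PMCV10} B. Pirvu, V. Murg, J. I. Cirac, and F. Verstraete, Matrix product operator representations, \textit{New J. Phys.} 12 (2010), 025012.

\bibitem{S12} R. P. Stanley, \textit{Enumerative Combinatorics}, Vol. 1, 2nd ed., Cambridge University Press, 2012.

\bibitem{T71} R. J. Turyn, On $C$-matrices of arbitrary powers, \textit{Canad. J. Math.} 23 (1971), 531--535.

\bibitem{V26} H. Verma, Skew and symmetric Hadamard matrices with a prescribed odd part, arXiv:2612.27940, 2026.

\bibitem{W71} J. Wallis, Amicable Hadamard matrices, \textit{J. Combin. Theory Ser. A} 11 (1971), 296--298.

\bibitem{W72} J. Wallis, On integer matrices obeying certain matrix equations, \textit{J. Combin. Theory Ser. A} 12 (1972), 112--118.

\bibitem{W74} L. R. Welch, Lower bounds on the maximum cross correlation of signals, \textit{IEEE Trans. Inform. Theory} 20 (1974), 397--399.

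\bibitem{W44} J. Williamson, Hadamard's determinant theorem and the sum of four squares, \textit{Duke Math. J.} 11 (1944), 65--81.

\end{thebibliography}

\end{document}
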